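\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BG}{B\mathbb{G}_m}
\newcommand{\ol}{\overline}
\newcommand{\boxq}{{\ol{\square}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\kX}{\mathscr{X}}
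\newcommand{\kY}{\mathscr{Y}}
\newcommand{\kE}{\mathscr{E}}
\newcommand{\MSm}{\ol{\mathbf{M}}\mathbf{Sm}_{\log}(S)}
\newcommand{\MM}{\ol{\mathbf{M}}\mathcal{M}(S)}
\newcommand{\MHp}{\ol{\mathbf{M}}\mathcal{H}_\bullet}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Properness and relative $K$-theory in motivic homotopy theory with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the localization of Binda's motivic spaces with modulus at any set of weak intervals, in particular at the cube $(\P^1,\infty)$ itself, is a proper Cartesian model category. The base is any separated noetherian scheme, and resolution of singularities is not used. Over a normal base we give a model that is also monoidal for Day convolution. We then prove that relative $K$-theory, and the relative version of every localizing invariant, is representable in this theory. Over a regular base the representing objects are invariant under all admissible blow-ups.
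\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The relative $K$-theory $K(X,D)=\fib(K(X)\to K(D))$ of a smooth scheme $X$ and a divisor $D$ detects the nilpotents of $D$. It therefore has no place in the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}. The projective bundle formula offers a substitute for homotopy invariance: $K(X,D)$ is the cofiber of the push-forward
\[K(X,D)\to K(X\times\P^1,D\times\P^1)\]
along the section at infinity. Two kinds of divisors occur in this formula, one contributing a fiber and the other a cofiber.

Binda \cite{Bin} built a homotopy theory that records both. Its basic objects are \emph{modulus data} $M=(\ol M;\partial M,D_M)$, made of a smooth scheme, a boundary divisor and a modulus divisor. Simplicial presheaves on modulus data are called \emph{motivic spaces with modulus}. Besides the Cartesian product they carry a Day convolution $\otimes$, and the affine line is replaced by the cube $\boxq=(\P^1;\infty,\emptyset)$.

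\subsection{}
The cube is only a \emph{weak interval}: it has two end points, but no multiplication. Working over a field with resolution of singularities, Binda enlarges it to an interval $\cI$ and constructs a singular functor for $\cI$. His main theorem \cite[Theorem 1.1]{Bin} says that inverting the maps $\kX\otimes\cI\to\kX$ in the Nisnevich-local injective model structure gives a proper, cellular, simplicial model category which is monoidal for the Cartesian product. He also shows that excisive $\boxq$-invariant presheaves are representable \cite[Theorem 1.2]{Bin}.

Several points are left unsettled. Properness is obtained for $\cI$ but not for the cube, and only under resolution of singularities. The theorem does not cover the product $\otimes$ that defines the homotopies. Most importantly, the representability theorem could not be applied to $K$-theory, because the spectra attached to modulus data in \cite{BThesis} were not known to form a presheaf. This problem is raised in \cite[\S1.4]{Bin}.

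Neighbouring theories have been developed since. Koizumi, Miyazaki and Saito \cite{KMS} construct a homotopy theory with modulus over general bases. Their modulus condition bounds poles, and is opposite to the one for which $K(X,D)$ is functorial. In the absence of a modulus, $K$-theory was extended to smooth schemes with boundary by Binda, Park and {\O}stv{\ae}r over regular bases \cite{BPO}, and by Park over singular ones \cite{ParkI}. Building on work of Chen \cite{Chen}, Park has recently extended every motivic spectrum in this way \cite{ParkMS}. These results are stated for schemes that are smooth over a fixed base, which the divisors $D_M$ are not. For approaches through categories of logarithmic modules, see \cite{Lun} and the work surveyed in the introduction of \cite{HL}. Independence of the choice of a projective logarithmic compactification is proved for crystalline cohomology in \cite{AHI} and \cite{ParkPD}.

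\subsection{}
Our treatment of properness uses no singular functor. We observe that convolution with \emph{any} weak interval is the Cartesian product with another presheaf. The maps to be inverted then remain weak equivalences after base change, and a known criterion applies.

The functoriality of $K$-theory takes more work. The pull-back of a boundary component is usually neither reduced nor irreducible, so cofibers of push-forwards do not pull back in any evident way. We replace them by a construction that involves only pull-backs. Let $M^{(n)}$ be the algebraic stack over $\ol M$ that classifies factorizations of every boundary component into $n+1$ line bundles with section. These stacks form a cosimplicial object, functorial in $M$, and we consider the geometric realization $|K(M^{(\bullet)})|$. An explicit semi-orthogonal decomposition shows that it is the required iterated cofiber.

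\subsection{}
Let $S$ be any separated noetherian scheme, and let $\MM$ be the category of motivic spaces with modulus over $S$.

\begin{thm}[see Theorem \ref{thm:proper}]\label{thm:A}
For every set $\fJ$ of weak intervals, the $\fJ$-$\otimes$-localization of the Nisnevich-local injective model structure on $\MM$ is proper, cellular, simplicial, and monoidal for the Cartesian product.
\end{thm}

Binda's theorem is the case of a field with resolution of singularities and $\fJ=\{\cI\}$. One may now take $\fJ=\{\boxq\}$, or the set of all $\boxq_n=(\P^n;\P^{n-1},\emptyset)$, $n\geq1$. The next result settles the compatibility with $\otimes$.

\begin{thm}[see Proposition \ref{prop:notmonoidal} and Theorem \ref{thm:flat}]\label{thm:B}
The model structure of Theorem \ref{thm:A} is never monoidal for Day convolution. If $S$ is normal, there is a proper combinatorial simplicial model structure with the same weak equivalences which is monoidal for both Day convolution and the Cartesian product.
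\end{thm}

Write $\MHp(S,\fJ)$ for the pointed homotopy category. Let $E$ be a localizing invariant, such as $K$, $\mathrm{THH}$ or $\mathrm{TC}$, and put $E(X,D)=\fib(E(X)\to E(D))$.

\begin{thm}[see Section \ref{sec:rep}]\label{thm:C}
There is a presheaf of spectra $\mathbf E$ on modulus data over $S$ with the following properties.
\begin{enumerate}
\item On data with empty boundary, $\mathbf E$ is the presheaf $M\mapsto E(\ol M,D_M)$.
\item In general, $\mathbf E(M)$ is the total cofiber of the cube of push-forwards between the spectra $E(Z_A,Z_A\cap D_M)$, where $Z_A$ runs through the intersections of components of $\partial M$.
\item $\mathbf E$ is Nisnevich excisive, and $\mathbf E(M)\simeq\mathbf E(M\otimes\boxq_n)$ for all $n\geq1$.
\item If $S$ is regular, $\mathbf E$ inverts all admissible blow-ups. If moreover $E=K$ and $D_M=\emptyset$, restriction is an equivalence $\mathbf E(M)\simeq K(\ol M\setminus\partial M)$.
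\end{enumerate}
For every $\fJ\subset\{\cI,\boxq,\boxq_2,\boxq_3,\dots\}$ and all $n,j\geq0$, there are isomorphisms, natural in $M$,
\[\pi_{n-j}\mathbf E(M)\simeq[S^n\wedge M_+,\Omega^\infty\Sigma^j\mathbf E]_{\MHp(S,\fJ)}.\]
\end{thm}

For $E=K$ this solves the representability problem of \cite[\S1.4]{Bin}. The proof of (4) uses neither resolution of singularities nor weak factorization.

We do not know whether normality can be removed from Theorem \ref{thm:B}, or regularity from the blow-up invariance in Theorem \ref{thm:C}. We have not compared our pull-back maps with those of \cite{BThesis}, nor, when the modulus is empty, with those of \cite{ParkI}.

\medskip
{\bf Notations and conventions.} The base $S$ is a non-empty separated noetherian scheme, and smooth $S$-schemes are quasi-projective. We identify objects with the presheaves they represent. Limits and colimits of spectra are meant in the homotopical sense, and $|-|$ is geometric realization. A \emph{localizing invariant} is a functor from small idempotent complete $\Z$-linear stable $\infty$-categories to spectra that sends exact sequences to cofiber sequences. It need not preserve filtered colimits.

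\section{Modulus data over a base}

\subsection{Definitions}
Let $X$ be a smooth $S$-scheme. A \emph{normal crossing family} on $X$ is a finite set of connected effective Cartier divisors $Z_i$ such that every \emph{stratum} $Z_A=\bigcap_{i\in A}Z_i$ is smooth over $S$ and of pure codimension $|A|$ in the fibers of $X\to S$. Strata may be empty, and $Z_\emptyset=X$. Local equations of the $Z_i$ through a point are then part of a system of \'etale coordinates.

\begin{df}[cf.~{\cite[\S2.4]{Bin}}]\label{def:data}
A \emph{modulus datum} $M=(\ol M;\partial M,D_M)$ consists of a smooth $S$-scheme $\ol M$ and divisors $\partial M=\sum Z_i$ and $D_M=\sum n_jZ'_j$, where $n_j\geq1$ and the \emph{components} $Z_i,Z'_j$ are distinct members of a normal crossing family. A morphism $M\to N$ is an $S$-morphism $f\colon\ol M\to\ol N$ such that
\begin{itemize}
\item[i)] for each component $Z$ of $\partial N$, the subscheme $f^{-1}(Z)$ is a divisor $\sum a_iZ_i$ with $a_i\geq0$;
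\item[ii)] $D_M\subset f^{-1}(D_N)$ as closed subschemes.
\end{itemize}
We denote this category by $\MSm$. We put $M^\circ=\ol M\setminus\partial M$ and $M^\flat=(\ol M;\partial M,\emptyset)$.
\end{df}

\begin{rmk}
If $S$ is normal, i) is equivalent to $f(M^\circ)\subset N^\circ$, which is the condition of \cite{Bin}. Condition ii) is written there as $f^*D_N\geq D_M$, with $f^*D_N$ required to be defined. One has to allow components of $\ol M$ to map into $D_N$ for morphisms to compose, as the example $\Spec k\xrightarrow{0}(\A^1;\emptyset,\emptyset)\to(\A^1;\emptyset,\{0\})$ shows. We therefore read the inequality as an inclusion of subschemes, in agreement with the morphisms of pairs of \cite[\S1.2]{Bin}.
\end{rmk}

\subsection{Products and Nisnevich squares}\label{sec:squares}
An open and closed subscheme of a divisor $\sum a_iZ_i$ is a partial sum. Hence i) holds for a disjoint union of components if and only if it holds for each of them. When we pull back a normal crossing family, we tacitly split its members into connected components.

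The product $M\otimes N$ is $\ol M\times_S\ol N$ with the sum of the two boundaries and the sum of the two moduli. Its unit is $\one=(S;\emptyset,\emptyset)$. A map to $M\otimes N$ satisfies i) if and only if its two projections do.

An \'etale map $\ol U\to\ol M$ defines a datum $U$ by pulling back both divisors. A morphism $T\to U$ is the same as a morphism $T\to M$ with a lift $\ol T\to\ol U$. A \emph{Nisnevich square} over $M$ is the square of data obtained in this way from an elementary Nisnevich square over $\ol M$. Such squares are stable under base change along any $T\to M$, and under $N\otimes(-)$.

We call $f\colon M'\to M$ \emph{strict} if $f^{-1}(\partial M)=\partial M'$ and each $f^{-1}(Z_i)$ is a disjoint union of components. We call it an \emph{admissible blow-up} if it is projective, $f^{-1}(M^\circ)=M'^\circ$ maps isomorphically to $M^\circ$, and $D_{M'}=f^{-1}(D_M)$. For empty moduli this is the notion of \cite[\S2.3]{Bin}.

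\section{Motivic spaces and Day convolution}

\subsection{Weak intervals}
Let $\MM$ be the category of simplicial presheaves on $\MSm$. Day convolution extends $\otimes$ to presheaves of sets so that it preserves colimits in each variable, and then degreewise to $\MM$. Note that $\one$ is not the terminal presheaf $\pt$. Indeed, $\one(T)$ is a point if $D_T=\emptyset$ and is empty otherwise.

Following \cite[\S2.7]{Bin}, a \emph{weak interval} is an object $I$ of $\MM$ with a map $p\colon I\to\one$ and two sections $\iota_0,\iota_1$. It is an \emph{interval} if it also has a map $\mu\colon I\otimes I\to I$ with $\mu(\mathrm{id}\otimes\iota_0)=\iota_0p$ and $\mu(\mathrm{id}\otimes\iota_1)=\mathrm{id}$. We define $I^\natural\in\MM$ by $I^\natural(T)=I(T^\flat)$.

\begin{lem}\label{lem:product}
For every weak interval $I$ there is an isomorphism $\kX\otimes I\simeq\kX\times I^\natural$, natural in $\kX\in\MM$, under which $\mathrm{id}\otimes p$ is the first projection.
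\end{lem}

\begin{proof}
Since $I$ maps to $\one$, it has no sections over data with non-empty modulus. In each simplicial degree it is therefore canonically a colimit of data $N$ with $D_N=\emptyset$. Both sides preserve colimits in $\kX$ and in $I$, so it suffices to give a natural isomorphism $M\otimes N\simeq M\times N^\natural$ for such $N$. A morphism $T\to M\otimes N$ is a pair $(f,g)$ of maps satisfying i), with $D_T\subset f^{-1}(D_M)$. This is the same as a morphism $T\to M$ together with a morphism $T^\flat\to N$.
\end{proof}

\begin{exm}\label{exm:I}
The data $\boxq=\boxq_1$ and $\boxq_n$ are weak intervals. Next, put $\cI(T)=\Gamma(T^\circ,\cO)$ if $D_T=\emptyset$, and $\cI(T)=\emptyset$ otherwise. Then $\cI\otimes\cI=\cI\times\cI$ by Lemma \ref{lem:product}, and multiplication of functions makes $\cI$ an interval. Restriction to $T^\circ$ gives a map $\eta\colon\boxq\to\cI$ that preserves the end points. Over a field with resolution of singularities this is the interval of \cite[\S3.3]{Bin}, because every function on $T^\circ$ extends to a map from an admissible blow-up of $T$ to $\boxq$.
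\end{exm}

\subsection{Flat presheaves}\label{sec:flat}
In this subsection $S$ is normal. For a datum $T$ and a divisor $0\leq D\leq D_T$, write $T[D]=(\ol T;\partial T,D)$. If $D_1,D_2\leq D_T\leq D_1+D_2$, the diagonal is a morphism $T\to T[D_1]\otimes T[D_2]$.

\begin{lem}\label{lem:day}
For $\kX,\kY\in\MM$, the diagonals induce an isomorphism
\[\colim_{D_1,D_2\leq D_T\leq D_1+D_2}\kX(T[D_1])\times\kY(T[D_2])\xrightarrow{\ \simeq\ }(\kX\otimes\kY)(T),\]
where the transition maps decrease $D_1$ and $D_2$.
\end{lem}

\begin{proof}
Both sides preserve colimits in each variable, so we may take $\kX=M$ and $\kY=N$. Let $D_T=\sum n_jZ'_j$. For $f\colon T^\flat\to M$, let $v_j(f)\in[0,\infty]$ be the order along $Z_j'$ of the pull-back of a local equation of $D_M$. Put $D_f=\sum\min(n_j,v_j(f))Z'_j$. As $\ol T$ is normal, $f$ is a morphism $T[D]\to M$ exactly when $D\leq D_f$. Likewise $(f,g)$ is a morphism $T\to M\otimes N$ exactly when $D_T\leq D_f+D_g$.

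The pair $(f,g)$ occurs on the left at the indices with $D_1\leq D_f$ and $D_2\leq D_g$. If $D_T\leq D_f+D_g$, this set of indices has a largest element, and the pair contributes one point to the colimit. Otherwise the set is empty.
\end{proof}

\begin{df}
A presheaf of sets $P$ is \emph{flat} if, for every $T$, the maps $P(T[D])\to P(T^\flat)$ are injective, and for each $x\in P(T^\flat)$ there is a largest $D_x\leq D_T$ with $x\in P(T[D_x])$.
\end{df}

\begin{prop}\label{prop:flat}
Representable presheaves and $\pt$ are flat, and flat presheaves are closed under $\times$ and $\otimes$. If $P$ is flat, $P\otimes(-)$ preserves monomorphisms and sectionwise weak equivalences.
\end{prop}

\begin{proof}
Representable presheaves were treated in the previous proof. For $\pt$ take $D_x=D_T$, and for a Cartesian product take $D_{(x,y)}=\min(D_x,D_y)$.

For flat $P$, the colimit of Lemma \ref{lem:day} is a disjoint union over $x\in P(T^\flat)$. The summand of $x$ is the colimit of $\kY(T[D_2])$ over the indices with $D_1\leq D_x$. The transition map from $(D_x,D_2)$ to $(D_1,D_2)$ is the identity, and the smallest possible value of $D_2$ is $D_T-D_x$. Hence, naturally in $\kY$,
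\[(P\otimes\kY)(T)\simeq\coprod_{x\in P(T^\flat)}\kY(T[D_T-D_x]).\]
This proves the last assertion. If $P'$ is also flat, the formula identifies $(P\otimes P')(T[D])$ with the set of $(x,y)\in P(T^\flat)\times P'(T^\flat)$ such that $D\leq D_x+D_y$. So $P\otimes P'$ is flat.
\end{proof}

\section{Motivic model structures}

\subsection{Motivic weak equivalences}\label{sec:we}
Fix a set $\fJ$ of weak intervals. For a Nisnevich square $Q$ over $M$, let $C(Q)$ be the double mapping cylinder of its other three vertices. Let $W$ consist of the map from the empty presheaf to the presheaf represented by the empty datum, and of all maps
\[C(Q)\to M,\qquad M\otimes I\to M\quad(I\in\fJ).\]
The injective model structure on $\MM$ is left proper, cellular, combinatorial and simplicial. Its left Bousfield localization at $W$ exists and has the same properties \cite[Theorem 4.1.1]{Hirsch}. We call it the \emph{injective motivic model structure}, and its weak equivalences \emph{motivic}.

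Every $\kX$ is a homotopy colimit of representable presheaves, and $(-)\times I^\natural$ preserves homotopy colimits. So by Lemma \ref{lem:product}, $\kX\otimes I\to\kX$ is a motivic weak equivalence for all $\kX$ and all $I\in\fJ$. This structure is therefore the $\fJ$-$\otimes$-localization in the sense of \cite[\S\S4.2--4.3]{Bin}.

\subsection{Properness}
The following criterion is known in several forms; see \cite{Cis}, \cite{GK} and \cite[\S3]{Hoy}. We include a proof in order to cover all the model structures we need.

\begin{prop}\label{prop:criterion}
Let $W$ be a set of maps of simplicial presheaves on a small category. Suppose that the homotopy base change of every map in $W$ to every representable presheaf over its target is a $W$-local equivalence. Then:
\begin{enumerate}
\item $W$-local equivalences are stable under Cartesian product with any object;
\item a model structure is proper if its weak equivalences are the $W$-local equivalences and its cofibrations lie between the projective cofibrations and the monomorphisms.
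\end{enumerate}
\end{prop}

\begin{proof}
We first work in the $\infty$-category of presheaves of spaces. Colimits are universal there, and every object is a colimit of representables. So every base change of a map in $W$ is a local equivalence.

Let $\kY$ be $W$-local and let $\kE\to\kY$ be any map. Consider the class of maps over $\kY$ that $(-)\times_\kY\kE$ sends to local equivalences. It is closed under colimits, cobase change and transfinite composition, and it contains the maps over $\kY$ that lie in $W$. By the small object argument, the localization $\kX\to L\kX$ is a transfinite composite of cobase changes of maps in $W$ and of their iterated codiagonals. Any map $\kX\to\kY$ extends uniquely to $L\kX$, so this construction takes place over $\kY$. Thus $\kX\to L\kX$ belongs to our class, and by two out of three so does every local equivalence over $\kY$. Taking $\kY=\pt$ proves (1).

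In a model structure as in (2), fibrations are sectionwise Kan fibrations and fibrant objects are $W$-local. By the above, weak equivalences are stable under base change along fibrations with fibrant target. We pass to the general case as in \cite[Lemma 9.4]{Bou}. Let $\kX\to\kY$ be a weak equivalence and $\kE\to\kY$ a fibration. Choose a fibrant replacement $\kY\to\kY'$, and factor $\kE\to\kY'$ as a weak equivalence $\kE\to\kE'$ followed by a fibration. Then $\kY\times_{\kY'}\kE'\to\kE'$ and $\kX\times_{\kY'}\kE'\to\kE'$ are weak equivalences. Hence $\kE\to\kY\times_{\kY'}\kE'$ is a weak equivalence between fibrations over $\kY$. By Ken Brown's lemma, its base change $\kX\times_\kY\kE\to\kX\times_{\kY'}\kE'$ is a weak equivalence. It follows that $\kX\times_\kY\kE\to\kE$ is one. Left properness is inherited from the localized injective structure.
\end{proof}

\begin{thm}\label{thm:proper}
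For every set $\fJ$ of weak intervals, the injective motivic model structure on $\MM$ is proper, cellular, simplicial, and monoidal for the Cartesian product.
\end{thm}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:criterion}. The maps in $W$ have discrete targets, so their base changes to representable presheaves are homotopy base changes. A datum mapping to the empty datum is empty. The base change of $C(Q)\to M$ along $T\to M$ is $C(Q\times_MT)\to T$. By Lemma \ref{lem:product}, the base change of $M\otimes I\to M$ is
\[T\times_M(M\times I^\natural)=T\times I^\natural=T\otimes I\to T.\]
All these maps lie in $W$, so the structure is proper.

The Cartesian pushout product of two monomorphisms is a monomorphism. If one of them is a motivic weak equivalence, so is the pushout product, by Proposition \ref{prop:criterion}(1) and two out of three. The unit is cofibrant, and the remaining properties were noted in \S\ref{sec:we}.
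\end{proof}

\subsection{A flat model structure}
Day convolution requires a smaller class of cofibrations.

\begin{prop}\label{prop:notmonoidal}
No model structure on $\MM$ whose cofibrations are the monomorphisms is monoidal for Day convolution.
\end{prop}

\begin{proof}
Let $M=(\A^1;\emptyset,\{0\})$, let $e\colon M^\flat\to M$ be the canonical map, and put $\kY=M\amalg_{M^\flat}M$. The two inclusions $y_1,y_2\colon M\to\kY$ are distinct, since there is no morphism $M\to M^\flat$. The pushout product of the monomorphisms $\one\to\pt$ and $\emptyset\to\kY$ is the map $c\colon\kY\to\pt\otimes\kY$.

The diagonals $\delta\colon M\to M^\flat\otimes M$ and $\delta'\colon M\to M\otimes M^\flat$ satisfy $(e\otimes\mathrm{id})\delta=(\mathrm{id}\otimes e)\delta'$. Writing $t\colon M\to\pt$, we get
\[cy_i=(te\otimes y_i)\delta=(t\otimes y_ie)\delta'.\]
Since $y_1e=y_2e$, the map $c$ is not a monomorphism.
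\end{proof}

\begin{thm}\label{thm:flat}
Let $S$ be normal. The motivic weak equivalences are the weak equivalences of a proper combinatorial simplicial model structure on $\MM$ which is monoidal for both $\times$ and $\otimes$.
\end{thm}

\begin{proof}
We use an intermediate model structure in the sense of Jardine \cite{Jar}. Let $\mathfrak F$ be the set of presheaves obtained from $\pt$ and the representable ones by finitely many applications of $\times$ and $\otimes$. They are flat by Proposition \ref{prop:flat}. Take as generating cofibrations the maps
\[P\times\partial\Delta^n\to P\times\Delta^n,\qquad P\in\mathfrak F,\ n\geq0.\]
A map with the right lifting property against these is a sectionwise weak equivalence. Cofibrations are monomorphisms, so those that are motivic weak equivalences are stable under cobase change and transfinite composition. Motivic weak equivalences form an accessible class, since the injective motivic structure is combinatorial. These are the hypotheses of Smith's theorem \cite[Theorem 1.7]{Beke}, which provides the model structure. It is proper by Proposition \ref{prop:criterion}.

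We claim that $P\otimes(-)$ preserves motivic weak equivalences for $P\in\mathfrak F$. By Proposition \ref{prop:flat} it is a left Quillen functor for the unlocalized injective structure. So it suffices to see that $P\otimes w$ is a motivic weak equivalence for $w\in W$. For $w\colon M\otimes I\to M$ this was noted in \S\ref{sec:we}. For $w\colon C(Q)\to M$ and any $\kY$, the map $\kY\otimes w$ is $C(\kY\otimes Q)\to\kY\otimes M$. The vertices of $Q$ are flat, so both sides preserve sectionwise weak equivalences and homotopy colimits in $\kY$. We may thus take $\kY$ representable, and then $\kY\otimes w\in W$. The empty datum is treated in the same way. This proves the claim.

Let $\star$ be $\times$ or $\otimes$. The $\star$-pushout product of a generating cofibration with a map $j$ is the Cartesian pushout product of $\partial\Delta^n\to\Delta^n$ with $P\star j$. If $j$ is a generator, this is the product of an element of $\mathfrak F$ with a monomorphism of simplicial sets, hence a cofibration. If $j$ is a trivial cofibration, then $P\star j$ is a monomorphism and a motivic weak equivalence, and so is the pushout product. This proves the pushout product axiom for both products. Both units are cofibrant, and the case $\star=\times$, $P=\pt$ shows that the structure is simplicial.
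\end{proof}

\section{Localizing invariants of modulus data}

\subsection{Linear categories}\label{sec:linear}
All stacks below are \emph{perfect} in the sense of \cite{BFN}. This class contains separated noetherian schemes and quotients of affine schemes by split tori, and it is closed under derived fiber products.

For such a stack $X$, an \emph{$X$-linear category} is a small idempotent complete stable $\infty$-category with a $\Perf(X)$-module structure. We write $\otimes_X$ and $\Fun_X$ for the tensor product and the category of linear functors. By \cite[Theorem 1.2]{BFN}, for perfect stacks $Y,Y'$ over $X$ we have
\begin{equation}\label{eq:BFN}
\Perf(Y)\otimes_X\Perf(Y')\simeq\Perf(Y\times^{\mathbf L}_XY').
\end{equation}
By the same theorem, integral transforms identify $\mathrm{QCoh}(Y\times^{\mathbf L}_XY')$ with the category of colimit-preserving $\mathrm{QCoh}(X)$-linear functors $\mathrm{QCoh}(Y)\to\mathrm{QCoh}(Y')$.

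\begin{df}
An \emph{$X$-linear invariant} is a functor $F$ from $X$-linear categories to spectra such that
\begin{itemize}
\item[a)] $F(\cB_1)\oplus F(\cB_2)\simeq F(\cB)$ for every $X$-linear semi-orthogonal decomposition $\cB=\langle\cB_1,\cB_2\rangle$;
\item[b)] $\colim F(\cB_\alpha)\simeq F(\cB)$ if $\cB$ is the directed union of $X$-linear thick subcategories $\cB_\alpha$.
\end{itemize}
We write $F(Y)$ for $F(\Perf(Y))$.
\end{df}

Fibers and colimits of invariants are invariants. Applying a) to the category of arrows in $\cB$ shows that, for a linear functor $\Phi\colon\cA\to\cB$, the homotopy class of $F(\Phi)$ depends only on the class of $\Phi$ in $K_0\Fun_X(\cA,\cB)$, and does so additively.

Since $\Perf(X)$ is rigid, adjoints of $X$-linear functors are $X$-linear, also after ind-completion (see \cite[\S4]{HSS}). Hence $\cA\otimes_X(-)$ preserves fully faithful functors, semi-orthogonal decompositions and directed unions. In particular, if $X'\to X$ is a morphism and $\cA$ and $F$ are $X'$-linear, then $F(\cA\otimes_X-)$ is an $X$-linear invariant.

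\subsection{The universal divisor}
Let $\Theta=[\A^1/\mathbb G_m]$ be the stack over $\Z$ of pairs $(L,t)$, where $L$ is a line bundle and $t$ is a section. Let $\iota\colon\BG\to\Theta$ be the divisor $t=0$. Put $\Theta_n=\Theta^{n+1}$, with universal pairs $(L_i,t_i)$ for $0\leq i\leq n$. Tensor product defines a flat map $\pi\colon\Theta_n\to\Theta$. A map $\alpha\colon[n']\to[n]$ induces
\[\Theta_{n'}\to\Theta_n,\qquad(L_j,t_j)_j\mapsto\Big(\bigotimes_{\alpha(j)=i}(L_j,t_j)\Big)_i.\]
This makes $\Theta_\bullet$ a cosimplicial stack over $\Theta$. These stacks are familiar from expanded degenerations \cite{Li} and from the moduli of logarithmic structures \cite{Ols}.

For $a\in\Z^{n+1}$ put $\cO(a)=\bigotimes L_i^{a_i}$. These line bundles generate $\Perf(\Theta_n)$ as a thick subcategory. Taking graded pieces of $\Z[t_0,\dots,t_n]$, we find
\begin{equation}\label{eq:hom}
\RHom(\cO(a),\cO(b))=\begin{cases}\Z\cdot t^{b-a}&\text{if $a\leq b$ coordinatewise,}\\0&\text{otherwise.}\end{cases}
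\end{equation}
For $k\in\Z$ we write $a+k$ for $a+(k,\dots,k)$, so that $\cO(a)\otimes\pi^*\cO(k)=\cO(a+k)$.

Call $\max a-\min a$ the \emph{width} of $a$. Let $\cC^m_n$ be the thick subcategory generated by the $\cO(a)$ of width at most $m$. It is $\Theta$-linear. Since $\alpha^*\cO(a)=\cO(a\circ\alpha)$, the $\cC^m_\bullet$ form an exhaustive filtration of the simplicial category $\Perf(\Theta_\bullet)$. By \eqref{eq:hom}, $\pi^*$ identifies $\cC^0_\bullet$ with the constant object $\Perf(\Theta)$.

Fix $m\geq1$. For $a\in\{0,\dots,m\}^{n+1}$, let $j\colon V_a\to\Theta_n$ be the Cartier divisor $\prod_{a_i=m}t_i=0$, which may be empty. The map $\pi$ restricts to $q\colon V_a\to\BG$. We obtain a $\Theta$-linear functor
\[\Phi^m_a=\cO(a)\otimes j_*q^*(-)\colon\Perf(\BG)\to\cC^m_n.\]
If $a'$ denotes the vector with entries $\min(a_i,m-1)$, then
\begin{equation}\label{eq:cone}
\Phi^m_a(\cO(k))=\operatorname{cone}\big(\cO(a'+k)\to\cO(a+k)\big).
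\end{equation}
Let $A^m_n$ be the finite set of vectors $a$ with $\min a=0$ and $\max a=m$. The next lemma is in the spirit of the window decompositions of \cite{HalL}.

\begin{lem}\label{lem:sod}
For $a\in A^m_n$ the functor $\Phi^m_a$ is fully faithful. The images of these functors, suitably ordered and followed by $\cC^{m-1}_n$, form a $\Theta$-linear semi-orthogonal decomposition of $\cC^m_n$.
\end{lem}

\begin{proof}
Let $b\in A^m_n$ and $c\in\Z^{n+1}$. By \eqref{eq:hom} and \eqref{eq:cone}, $\RHom(\cO(c),\Phi^m_b\cO)$ is $\Z$ if $c\leq b$ and $c\not\leq b'$, and is zero otherwise. In the first case $\min c\leq0$ and $\max c=m$, so $c$ has width at least $m$. After twisting, we see that there are no non-zero maps from $\cC^{m-1}_n$ to the image of $\Phi^m_b$.

For $a\in A^m_n$ the vector $a'$ has width less than $m$. Hence
\[\RHom(\Phi^m_a\cO(k),\Phi^m_b\cO)=\RHom(\cO(a+k),\Phi^m_b\cO)=\begin{cases}\Z&\text{if $k=0$ and $a\leq b$,}\\0&\text{otherwise.}\end{cases}\]
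For $a=b$ and $k=0$ the identity is a generator. As the $\cO(k)$ generate $\Perf(\BG)$, the functor $\Phi^m_a$ is fully faithful. The images are semi-orthogonal for any total order refining $\leq$. Together with $\cC^{m-1}_n$ they generate $\cC^m_n$ by \eqref{eq:cone}, because every vector of width $m$ has the form $a+k$ with $a\in A^m_n$.
\end{proof}

The following theorem is the main computation of the paper. It says that $\Perf(\Theta_\bullet)$ behaves like Waldhausen's relative $S_\bullet$-construction \cite[\S1.5]{Wal} for the functor $\iota_*$.

\begin{thm}\label{thm:key}
For every $\Theta$-linear invariant $F$ there is a cofiber sequence, natural in $F$,
\[F(\BG)\xrightarrow{\iota_*}F(\Theta)\xrightarrow{\pi^*}|F(\Theta_\bullet)|.\]
\end{thm}

\begin{proof}
Let $G^m_\bullet$ be the cofiber of $F(\cC^{m-1}_\bullet)\to F(\cC^m_\bullet)$. By Lemma \ref{lem:sod}, the functors $\Phi^m_a$ induce isomorphisms
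\[\pi_sG^m_n\simeq\bigoplus_{a\in A^m_n}\pi_sF(\BG).\]
We determine the simplicial operators. For $\alpha\colon[n']\to[n]$, the divisor $V_a$ pulls back to the divisor $V_{a\alpha}$. This base change is Tor-independent, so $\alpha^*\Phi^m_a\simeq\Phi^m_{a\alpha}$ as $\Theta$-linear functors. If $a\alpha\notin A^m_{n'}$, this functor takes values in $\cC^{m-1}_{n'}$ by \eqref{eq:cone}. Thus $\alpha^*$ maps the summand of $a$ identically to the summand of $a\alpha$ if $a\alpha\in A^m_{n'}$, and to zero otherwise.

For integers $u\leq v$, let $N[u,v]$ be the contractible simplicial set $[n]\mapsto\{u,\dots,v\}^{n+1}$. Then $A^m_n$ is the set of $n$-simplices, other than the base point, of
\[R^m=N[0,m]\big/\big(N[0,m-1]\cup N[1,m]\big).\]
We have shown that $\pi_sG^m_\bullet$ is the group of reduced chains of $R^m$ with coefficients in $\pi_sF(\BG)$.

If $m\geq2$, the two subcomplexes meet in $N[1,m-1]$, so their union is contractible, and so is $R^m$. The spectral sequence of the skeletal filtration gives $|G^m_\bullet|\simeq0$. By condition b), it follows that $|F(\cC^1_\bullet)|\simeq|F(\Theta_\bullet)|$.

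If $m=1$, the two subcomplexes are distinct points, and the edge $(1,0)$ defines a weak equivalence $\Delta^1/\partial\Delta^1\to R^1$. Consider the functor
\[\Psi=\Phi^1_{(1,0)}(\cO(-1)\otimes-)\colon\Perf(\BG)\to\cC^1_1.\]
Its restrictions to the vertices $0$ and $1$ are $\iota_*$ and the zero functor. If we point $\Delta^1$ at the vertex $1$, it therefore defines a square of simplicial spectra, natural in $F$:
\[\begin{array}{ccc}
\partial\Delta^1\wedge F(\BG)&\longrightarrow&\Delta^1\wedge F(\BG)\\[2pt]
{\scriptstyle\iota_*}\big\downarrow&&\big\downarrow{\scriptstyle\Psi}\\[2pt]
F(\cC^0_\bullet)&\longrightarrow&F(\cC^1_\bullet).
\end{array}\]
The map of horizontal cofibers is $(\Delta^1/\partial\Delta^1)\wedge F(\BG)\to G^1_\bullet$. On $\pi_s$ it is induced by the weak equivalence above and by an automorphism of the coefficients. So it is an equivalence after realization, and the realized square is cocartesian. Its upper right corner is zero, which gives the cofiber sequence.
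\end{proof}

\subsection{Stacks of factorizations}
Let $M$ be a modulus datum with boundary components $Z_1,\dots,Z_r$. The pairs $(\cO(Z_i),1)$ define a map $\ol M\to\Theta^r$.

\begin{df}
The \emph{cosimplicial stack of factorizations} of $M$ is $M^{(\bullet)}=\ol M\times_{\Theta^r}(\Theta_\bullet)^r$.
\end{df}

Each $M^{(n)}$ is flat over $\ol M$ and depends only on $M^\flat$.

\begin{lem}\label{lem:functor}
The assignment $M\mapsto M^{(\bullet)}$ is a functor from $\MSm$ to the $2$-category of cosimplicial stacks, and $M^{(\bullet)}\to\ol M$ is natural. If $M'\to M$ is strict, then $M'^{(\bullet)}\simeq\ol M{}'\times_{\ol M}M^{(\bullet)}$.
\end{lem}

\begin{proof}
Let $P_M$ be the free commutative monoid of divisors $\sum a_iZ_i$ with $a_i\geq0$. Let $\lambda_M\colon P_M\to\Theta(\ol M)$ be the symmetric monoidal functor $Z\mapsto(\cO(Z),1)$. The symmetry of $L\otimes L$ is the identity for every line bundle $L$. So for a scheme $T$, symmetric monoidal functors $P_M\to\Theta(T)$ are equivalent to $r$-tuples of objects of $\Theta(T)$ (cf.~\cite[\S3]{BV}). A $T$-point of $M^{(n)}$ thus consists of a map $x\colon T\to\ol M$, symmetric monoidal functors $\lambda_0,\dots,\lambda_n\colon P_M\to\Theta(T)$, and a monoidal isomorphism
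\[\lambda_0\otimes\dots\otimes\lambda_n\simeq x^*\lambda_M.\]

A morphism $f\colon M\to N$ induces a homomorphism $f^*\colon P_N\to P_M$ by condition i), and $(gf)^*=f^*g^*$. There is an isomorphism between $\lambda_M\circ f^*$ and the pull-back of $\lambda_N$ to $\ol M$. It is unique, because the pairs $(\cO(Z),1)$ on $\ol M$ have no automorphisms, and so it is compatible with composition. The rule $(x,\lambda_i)\mapsto(fx,\lambda_i\circ f^*)$ now defines the functor.

A pair $(L,t)$ with $t$ invertible has a unique factorization, up to unique isomorphism. Working locally, we deduce that factorizing a disjoint union of divisors is equivalent to factorizing each of them. This gives the last assertion.
\end{proof}

Given a map of schemes $\ol M\to X$ and an $X$-linear invariant $F$, we put
\[F^{\log}(M)=|F(M^{(\bullet)})|.\]
This is a presheaf on modulus data over $X$.

\begin{prop}\label{prop:residue}
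Let $Z$ be a component of $\partial M$. Let $M^-$ be obtained by deleting $Z$ from the boundary, and give $Z$ the boundary $Z\cap\partial M^-$. There is a cofiber sequence
\[F^{\log}(Z)\to F^{\log}(M^-)\to F^{\log}(M),\]
whose maps are induced by push-forward and by the morphism $M\to M^-$. Moreover, $F^{\log}(M)$ is the total cofiber of the cube of push-forwards $A\mapsto F(Z_A)$, $A\subset\{1,\dots,r\}$. Both statements are natural in $F$.
\end{prop}

\begin{proof}
The stack $M^{(\bullet)}$ is the diagonal of $(M^-)^{(\bullet)}\times_\Theta\Theta_\bullet$, where $\ol M\to\Theta$ classifies $Z$. By Lemma \ref{lem:functor}, $(M^-)^{(\bullet)}\times_\Theta\BG=Z^{(\bullet)}$. Both fiber products are Tor-independent. By \eqref{eq:BFN}, the sequence is Theorem \ref{thm:key} for the $\Theta$-linear invariant
\[\cB\mapsto\big|F\big(\Perf((M^-)^{(\bullet)})\otimes_\Theta\cB\big)\big|.\]
Similarly, $F^{\log}(M)$ is the colimit of the $r$-fold simplicial spectrum $F(\ol M\times_{\Theta^r}(\Theta_{n_1}\times\dots\times\Theta_{n_r}))$. Apply Theorem \ref{thm:key} in each variable, using its naturality. At the vertex $A$ of the resulting cube, the $i$-th factor is $\BG$ for $i\in A$ and $\Theta$ for $i\notin A$. The derived fiber product is $Z_A$, because the local equations of the $Z_i$ form a regular sequence.
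\end{proof}

If $U\to\ol M$ is \'etale, put $F_U=F(\Perf(U)\otimes_{\ol M}-)$. By Lemma \ref{lem:functor}, $F_U^{\log}(M)$ is the value of $F^{\log}$ on the datum induced on $U$, functorially in $U$. So naturality in $F$ includes compatibility with \'etale restriction.

\begin{cor}\label{cor:devissage}
Suppose that $F(V)\to F(T)\to F(T\setminus V)$ is a cofiber sequence for every smooth $S$-scheme $T$ over $X$ and every $S$-smooth divisor $V\subset T$. Then restriction is an equivalence $F^{\log}(M)\simeq F(M^\circ)$.
\end{cor}

\begin{proof}
For $U\subset\ol M$ open, $F_U^{\log}(M)$ is the total cofiber of the cube $F(Z_A\cap U)$. By hypothesis, replacing $U$ with $U\setminus Z_i$ does not change the cofibers in the $i$-th direction. Hence it does not change the total cofiber. Remove the $Z_i$ one at a time.
\end{proof}

\subsection{Admissible blow-ups}
We now prove blow-up invariance for all linear invariants by checking it for a single one. The reduction follows the argument of Gillet and Soul\'e for the weight complex \cite{GS}. The description of functors by coherent kernels is a variant of a theorem of Ben-Zvi, Nadler and Preygel \cite{BNP}.

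\begin{thm}\label{thm:blowup}
Let $S$ be regular and let $M'\to M$ be an admissible blow-up. For every $\ol M$-linear invariant $F$, the map $F^{\log}(M)\to F^{\log}(M')$ is an equivalence.
\end{thm}

\begin{proof}
Put $X=\ol M$. Let $Y$ be the disjoint union of all strata of $\partial M$ and of $\partial M'$, including $\ol M$ and $\ol M{}'$. It is projective over $X$. Using connective $K$-theory, define
\[H(\cB)=K^{\rm cn}\big(\Fun_X(\Perf(Y),\cB)\big).\]
The functor $\Fun_X(\Perf(Y),-)$ preserves semi-orthogonal decompositions. It preserves directed unions because $\Perf(Y)$ is generated by one object \cite{BvdB}. So $H$ is an $X$-linear invariant.

\emph{Step 1: the theorem holds for $H$.} Let $T$ be a smooth $S$-scheme over $X$. It is regular. By \S\ref{sec:linear}, $\Fun_X(\Perf(Y),\Perf(T))$ is the category of kernels $\cK$ on $Y\times^{\mathbf L}_XT$ such that $p_{T*}(p_Y^*P\otimes\cK)$ is perfect for every $P\in\Perf(Y)$. We claim that these are exactly the kernels with bounded coherent cohomology.

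Such kernels have the property, since $p_T$ is proper and $T$ is regular. Conversely, the property persists over open subsets of $X$, because perfect complexes on an open subset of $Y$ extend to $Y$ up to direct summands \cite{TT}. So we may assume that $Y$ is closed in $\P^d_X$. Let $\cK'$ be the direct image of $\cK$ on $\P^d_T$. All twists $\cK'(i)$ have perfect direct image on $T$, so $\cK'$ is perfect by Beilinson's resolution of the diagonal. As $Y\times^{\mathbf L}_XT\to\P^d_T$ is a closed immersion, the claim follows.

The connective $K$-theory of a stable $\infty$-category with a bounded $t$-structure is that of its heart \cite{Bar}. Hence $H(T)$ is the $K$-theory of coherent sheaves on the ordinary fiber product $Y\times_XT$. Push-forward along a smooth divisor and restriction to an open subset correspond to the same operations on kernels, and these are $t$-exact. By Quillen's localization theorem \cite[\S7]{Qui}, $H$ satisfies the hypothesis of Corollary \ref{cor:devissage}. So $H^{\log}(M)$ and $H^{\log}(M')$ both restrict by equivalences to $H(M^\circ)$.

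\emph{Step 2: reduction to a complex of modules.} Let $h(\cB)=\pi_0H(\cB)$. Composition makes $\Lambda=h(\Perf(Y))$ a ring and $h(\cB)$ a right $\Lambda$-module. For every invariant $F$ there is a natural map
\begin{equation}\label{eq:pairing}
h(\cB)\otimes_\Lambda\pi_sF(Y)\to\pi_sF(\cB),\qquad[\Phi]\otimes x\mapsto F(\Phi)(x).
\end{equation}
Consider the categories $\cB$ for which $h(\cB)$ is flat and \eqref{eq:pairing} is always bijective. This class contains $\Perf(Y)$, and hence its direct factors, the perfect complexes on the strata. It contains every category with a finite semi-orthogonal decomposition into members of the class, and it is closed under directed unions. Applying Lemma \ref{lem:sod} and \eqref{eq:BFN} for each boundary component, we see that it contains all $\Perf(M^{(n)})$ and $\Perf(M'^{(n)})$.

Let $C$ be the cone of the map of chain complexes $h(M^{(\bullet)})\to h(M'^{(\bullet)})$. It is a complex of flat $\Lambda$-modules in non-negative degrees. Filter the cofiber $R_F$ of $F^{\log}(M)\to F^{\log}(M')$ by the cofibers of the maps from the $(p-1)$-skeleton to the $p$-skeleton. By \eqref{eq:pairing} this gives a spectral sequence
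\[E^2_{p,s}=H_p(C\otimes_\Lambda\pi_sF(Y))\Longrightarrow\pi_{p+s}R_F.\]
It converges, since the filtration is exhaustive and bounded below.

\emph{Step 3: $C$ is acyclic.} Otherwise let $p$ be minimal with $H_p(C)\neq0$, and take $F=H$. The columns to the left of $p$ vanish by flatness, and the rows $s<0$ vanish because $H$ is connective. So $E^2_{p,0}=H_p(C)$ survives, contradicting Step 1.

A bounded below acyclic complex of flat modules stays acyclic after any tensor product. Hence $R_F\simeq0$ for every $F$.
\end{proof}

\subsection{Representability}\label{sec:rep}
Let $E$ be a localizing invariant. To obtain condition b), we replace it by
\[E'(\cB)=\colim_{\cB_0\subset\cB}E(\cB_0),\]
where $\cB_0$ runs through the directed set of thick subcategories generated by one object. This is a functor of $\cB$, namely the left Kan extension along the cocartesian fibration $(\cB,\cB_0)\mapsto\cB$. It satisfies b) by construction. It satisfies a) because, in $\langle\cB_1,\cB_2\rangle$, the subcategories generated by objects $b_1\oplus b_2$ with $b_i\in\cB_i$ are cofinal and inherit the decomposition. On noetherian schemes $E'\to E$ is an equivalence, since their categories of perfect complexes have a generator \cite{BvdB}.

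\begin{df}
For a modulus datum $M$, we put
\[\mathbf E(M)=\fib\Big(\big|E'(M^{(\bullet)})\big|\to\big|E'(M^{(\bullet)}\times_{\ol M}D_M)\big|\Big).\]
\end{df}

By Lemma \ref{lem:functor} and condition ii) of Definition \ref{def:data}, $\mathbf E$ is a contravariant functor from $\MSm$ to the $\infty$-category of spectra. Any such functor is equivalent to a strict presheaf of symmetric spectra \cite[Proposition 4.2.4.4]{HTT}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $\partial M=\emptyset$, then $M^{(\bullet)}$ is constant with value $\ol M$. This gives (1).

Now fix $M$ and consider the $\ol M$-linear invariant
\[F(\cB)=\fib\big(E'(\cB)\to E'(\cB\otimes_{\ol M}\Perf(D_M))\big).\]
Let $N\to M$ be a morphism such that $D_N$ is the inverse image of $D_M$. Then $D_M$ pulls back to a Cartier divisor on each $N^{(n)}$, and \eqref{eq:BFN} gives $\mathbf E(N)\simeq F^{\log}(N)$, naturally in $N$. In the same way $F(Z_A)=E(Z_A,Z_A\cap D_M)$. So (2) follows from Proposition \ref{prop:residue}.

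The description in (2) is compatible with \'etale restriction. Localizing invariants vanish on the empty scheme and send elementary Nisnevich squares of noetherian schemes to cartesian squares, by the localization and excision theorems for perfect complexes \cite{TT}. Hence every vertex of the cube is excisive, and so is $\mathbf E$.

For the invariance under $\boxq_n$ we may assume that $\ol M$ is connected. Consider the $\Z$-linear invariant $G(\cB)=|F(\Perf(M^{(\bullet)})\otimes_\Z\cB)|$, for which $G(\Spec\Z)=\mathbf E(M)$. Proposition \ref{prop:residue}, applied to the component $\ol M\times\P^{n-1}$, gives a cofiber sequence
\[G(\P^{n-1}_\Z)\xrightarrow{i_*}G(\P^n_\Z)\to\mathbf E(M\otimes\boxq_n).\]
By Beilinson's semi-orthogonal decomposition, $\pi_sG(\P^d_\Z)=K_0(\P^d_\Z)\otimes\pi_s\mathbf E(M)$, compatibly with linear functors. Since $K_0(\P^n_\Z)=\Z[\cO]\oplus i_*K_0(\P^{n-1}_\Z)$ and $i_*$ is injective, the pull-back $\mathbf E(M)\to\mathbf E(M\otimes\boxq_n)$ is an equivalence. This proves (3).

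The first part of (4) is Theorem \ref{thm:blowup}. The second is Corollary \ref{cor:devissage}, whose hypothesis holds for the $K$-theory of regular schemes \cite[\S7]{Qui}.

By (3), the presheaf $\Omega^\infty\Sigma^j\mathbf E$ is local for the Nisnevich squares and for all $\boxq_n$. It is then also local for $\cI$, by the argument of \cite[\S4.4]{Bin}. Indeed, with $\eta$ as in Example \ref{exm:I}, the map $\mu\circ(\mathrm{id}\otimes\eta)\colon\cI\otimes\boxq\to\cI$ is a $\boxq$-homotopy from $\iota_0p$ to the identity. So $M\otimes\cI\to M$ is a motivic weak equivalence for $\{\boxq\}$.

For each $\fJ$ as in the statement, a motivic fibrant replacement of $\Omega^\infty\Sigma^j\mathbf E$ is therefore a sectionwise weak equivalence. The Yoneda lemma now gives
\[[S^n\wedge M_+,\Omega^\infty\Sigma^j\mathbf E]_{\MHp(S,\fJ)}\simeq\pi_n\big(\Omega^\infty\Sigma^j\mathbf E(M)\big)=\pi_{n-j}\mathbf E(M).\qedhere\]
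\end{proof}

\end{document}
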